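\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Time-flat submanifolds in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C50; Secondary 53C24, 83C40}

\begin{abstract}
A spacelike submanifold of codimension two with spacelike mean curvature vector is called time-flat if the torsion form of its principal normal is divergence free. Bray and Jauregui introduced this condition in their study of the Hawking mass. It holds for submanifolds of a spacelike hyperplane in Minkowski space, and the converse has been known near a hyperplane and for axially symmetric spheres. We prove the converse, in every dimension and for every topology, for closed connected submanifolds that bound a spacelike hypersurface. More precisely, the total torsion of such a submanifold is a future timelike vector unless the submanifold lies in a hyperplane. A similar result holds in static spacetimes. We also construct immersed time-flat spheres in $\R^{3,1}$ that lie in no hyperplane, so the bounding condition cannot be dropped.
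\end{abstract}
\maketitle

\section{Introduction}
Let $F:M^m\to\R^{m+1,1}$, $m\ge1$, be a spacelike immersion of a closed manifold into Minkowski space, and suppose that its mean curvature vector $H$ is spacelike, in particular nowhere zero. The normal bundle is then spanned by the principal normal $\nu:=H/|H|$ and the binormal $b$, which is the future timelike unit normal orthogonal to $\nu$. The normal connection is described by the torsion form
$$\tau(X):=\la\nabla^\perp_X\nu,b\ra .$$
This article is concerned with the equation
\begin{equation}\label{tf}
\dv\tau=0 .
\end{equation}
Its solutions are called \emph{time-flat}. For $m=1$ they are the curves of constant torsion.

Equation (\ref{tf}) makes sense in any spacetime and has two sources in general relativity. Bray and Jauregui \cite{BJ1} showed that, under the dominant energy condition, the Hawking mass is monotone along uniformly area expanding flows of connected time-flat surfaces; see also \cite{BJM}. In the theory of Wang and Yau \cite{WY}, (\ref{tf}) says that an isometric embedding into $\R^3$ is a critical point of the quasi-local energy.

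If $M$ lies in a spacelike hyperplane, then $b$ is constant and $\tau=0$. The question whether all time-flat surfaces in Minkowski space arise in this way goes back to the work of Bray and Jauregui. It was taken up by Chen, Wang and Wang \cite{CWW}, who proved that mean convex surfaces in $\R^3$ are locally rigid among time-flat surfaces and who settled the case of axially symmetric spheres. Curves in $\R^{2,1}$ were studied in \cite{BJ2}. Under stronger conditions, such as $\nabla^\perp H=0$, there are theorems of Alexandrov type \cite{WWZ}, \cite{HMR}. To our knowledge, no global result for (\ref{tf}) has been available for $m\ge2$ without symmetry. One difficulty is that (\ref{tf}) is a single equation of fourth order for two unknown functions.

We say that $M$ \emph{bounds} if $F$ extends to a spacelike immersion of a compact connected manifold $\Omega$ with $\partial\Omega=M$. The \emph{total torsion} of $M$ is the vector
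$$\mathbf T:=\int_M dF(\tau^\sharp)=-\int_M(\dv\tau)\,F\ \in\ \R^{m+1,1}.$$
Our main result answers the question above.

\begin{theorem}\label{A}
Let $M^m\to\R^{m+1,1}$ be a closed connected spacelike submanifold with spacelike mean curvature vector, and suppose that $M$ bounds. Then either $\mathbf T$ is future timelike, or $M$ lies in a spacelike hyperplane. In particular, $M$ is time-flat if and only if it lies in a spacelike hyperplane.
\end{theorem}

{\bf Remarks.}
{\it
\begin{itemize}
\item No convexity, symmetry or smallness is assumed, and the topology of $M$ is arbitrary. A connected $M$ bounds whenever it is embedded and acausal (lemma \ref{acausal}).
\item For $m=2$, the theorem and Willmore's inequality show that a time-flat surface which bounds has non-positive Hawking mass, with equality only for round spheres.
\item The theorem also gives a uniqueness statement for the optimal embedding equation of Wang and Yau (corollary \ref{wy}).
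\end{itemize}
}

The principal normal and its torsion also appear in Smoczyk's work \cite{S} on self-shrinkers. He carried Huisken's argument for hypersurfaces \cite{H} over to higher codimension by resolving the curvature along the principal normal. The torsion is then the only obstruction to the scalar argument, and when it vanishes one arrives at an integral identity between non-negative terms. We adapt a different argument for hypersurfaces, namely Reilly's formula \cite{R}. Miao, Tam and Xie \cite{MTX} deduced from it that
\begin{equation}\label{reilly}
\int_M\frac{(\Delta\varphi)^2}{h}-A_0(\nabla\varphi,\nabla\varphi)\ \ge\ 0
\end{equation}
on the boundary of a euclidean domain with second fundamental form $A_0$ and mean curvature $h>0$. This is the linearized form of theorem \ref{A}, and it underlies the local result in \cite{CWW}. We replace the harmonic extension of $\varphi$ by a maximal hypersurface spanning $M$ and compare its normal with the frame $\nu,b$. In this frame the torsion enters through a single linear term, and all other terms have a sign, however far $M$ is from a hyperplane.

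The same identity works in a static spacetime
$$\bar M=\R\times N^{m+1},\qquad\la\cdot,\cdot\ra=-V^2dt^2+g_N,$$
where $V>0$ is a function on $N$. To allow for black holes we admit a second boundary. An \emph{admissible filling} of $M$ is a compact connected immersed spacelike hypersurface $\Omega$ with $\partial\Omega=M\sqcup B$ and inward unit conormal $\mu$, such that $\la H,\mu\ra>0$ on $M$, the function $t$ is locally constant near $B$, and
\begin{equation}\label{B}
\la\nabla^N_e\mu,e\ra<\mu(V)/V\quad\text{for all unit vectors $e$ tangent to $B$.}
\end{equation}
The set $B$ may be empty.

\begin{theorem}\label{Bthm}
Let $\bar M$ be static with $\Ric(L,L)\ge0$ for all null vectors $L$. Let $M^m\to\bar M$ be a closed spacelike submanifold with spacelike mean curvature vector that has an admissible filling. Then
$$\int_MV^2\,\tau(\nabla t)\ \ge\ 0 .$$
Equality holds if and only if $M$ lies in a totally geodesic spacelike hypersurface. If $B\ne\emptyset$, equality forces $t$ to be constant on $M$.
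\end{theorem}

{\bf Remarks.}
{\it
\begin{itemize}
\item Equality holds whenever $\dv(V^2\tau)=0$, in particular when the principal normal is parallel. Linear inequalities of the type (\ref{reilly}) for static and sub-static manifolds are due to Kwong and Miao \cite{KM} and to Li and Xia \cite{LX}.
\item In the Schwarzschild spacetime, (\ref{B}) holds for every sphere of symmetry between the horizon and the photon sphere, with $\mu$ pointing away from the horizon. So the theorem applies to submanifolds that enclose the black hole.
\end{itemize}
}

One might hope for a theorem of Hopf type, in which the bounding condition is replaced by the assumption that $M$ is a two-sphere. This works if $\tau=0$, because $\la A,b\ra$ is then a traceless Codazzi tensor. For (\ref{tf}) it fails.

\begin{theorem}\label{C}
There exist smooth spacelike immersions $S^2\to\R^{3,1}$ with spacelike mean curvature vector that are time-flat and lie in no hyperplane.
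\end{theorem}

We do not know whether such a sphere can be embedded. By theorem \ref{A} it cannot bound.

Section two contains the structure equations and the integral identity. In section three we solve the boundary value problem for maximal hypersurfaces to which the identity is applied. Theorems \ref{A} and \ref{Bthm} are proved in section four, and the spheres of theorem \ref{C} are constructed in section five.

\section{Geometry in codimension two}
Let $\bar M^{m+2}$ be a time-oriented Lorentzian manifold with Levi-Civita connection $D$, and let $M^m\to\bar M$ be a closed spacelike submanifold. We write $A(X,Z)=(D_XZ)^\perp$ and $H=\tr A$. If $H$ is spacelike, then
\begin{equation}\label{frenet}
\nabla^\perp\nu=-\tau\, b,\qquad\nabla^\perp b=-\tau\,\nu .
\end{equation}
The spacelike vectors in a Lorentzian plane form two connected components. The product of two such vectors never vanishes, and it is positive exactly when they lie in the same component.

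Let $\Omega$ be a compact immersed spacelike hypersurface with $\partial\Omega=M\sqcup B$. We denote its future unit normal by $n$, its inward unit conormal by $\mu$, and its second fundamental form by $K(X,Z)=\la D_Xn,Z\ra$. Throughout this section $\Omega$ is \emph{maximal}, that is, $\tr K=0$. The contracted Codazzi equation then reads
\begin{equation}\label{codazzi}
\dv K=\Ric(n,\cdot).
\end{equation}
The trace of $K$ over $TM$ is $-\la H,n\ra$, so that
\begin{equation}\label{Kmm}
K(\mu,\mu)=\la H,n\ra\quad\text{on }M .
\end{equation}

Suppose that $H$ is spacelike and $\la H,\mu\ra>0$. Then there is a unique smooth function $\beta$ on $M$ with
$$n=\cosh\beta\;b+\sinh\beta\;\nu,\qquad\mu=\sinh\beta\;b+\cosh\beta\;\nu .$$

\begin{lemma}\label{frame}
For $X$ tangent to $M$ we have
$$K(\mu,\mu)=|H|\sinh\beta,\qquad K(\mu,X)=d\beta(X)-\tau(X).$$
\end{lemma}
\begin{proof}
The first equation is (\ref{Kmm}). By (\ref{frenet}) we have $\nabla^\perp n=(d\beta-\tau)\mu$, which gives the second.
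\end{proof}

Let $\xi$ be a Killing field of $\bar M$. Along $\Omega$ we write
$$\xi=\ell\, n+Y,\qquad\ell=-\la\xi,n\ra,\qquad Y\in T\Omega .$$
Along $M$ we let $\xi^\top$ be the part of $\xi$ tangent to $M$, and we put $\ell_\pm:=-\la\xi,b\pm\nu\ra$. If $\xi$ is future causal and non-zero, then $\ell>0$ and $\ell_\pm\ge0$. Finally, let
$$E(x):=e^x-1-x\ \ge\ 0 .$$
Integrating (\ref{codazzi}) against a Killing field is a familiar device in staticity theorems, see for instance \cite{SW}. What matters here is the form that the boundary term takes in the frame $\nu,b$.

\begin{proposition}\label{identity}
Under the assumptions above,
\begin{align}
-\int_M\tau(\xi^\top)={}&\int_\Omega\Bigl(\ell\,|K|^2-\Ric(n,Y)\Bigr)-\int_BK(\mu,Y)\nonumber\\
&+\frac14\int_M|H|\,\Bigl(\ell_+E(2\beta)+\ell_-E(-2\beta)\Bigr).\label{main}
\end{align}
\end{proposition}
\begin{proof}
For $X,Z$ tangent to $\Omega$ we have $\la D_X\xi,Z\ra=\ell K(X,Z)+\la\nabla_XY,Z\ra$. The left hand side is skew, so $\la K,\nabla Y\ra=-\ell|K|^2$. With (\ref{codazzi}) and the divergence theorem this gives
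\begin{equation}\label{step1}
\int_\Omega\Bigl(\ell\,|K|^2-\Ric(n,Y)\Bigr)=\int_MK(\mu,Y)+\int_BK(\mu,Y).
\end{equation}
On $M$ we have $Y=\xi^\top+\la\xi,\mu\ra\mu$, and lemma \ref{frame} yields
$$K(\mu,Y)=d\beta(\xi^\top)-\tau(\xi^\top)+|H|\sinh\beta\,\la\xi,\mu\ra .$$
Since $\xi$ is Killing, $\dv\xi^\top=\la\xi,H\ra=|H|\la\xi,\nu\ra$. An integration by parts on $M$ therefore shows
\begin{equation}\label{step2}
\int_MK(\mu,Y)=-\int_M\tau(\xi^\top)+\int_M|H|\Bigl(\sinh\beta\,\la\xi,\mu\ra-\beta\,\la\xi,\nu\ra\Bigr).
\end{equation}
Now $2\la\xi,b\ra=-\ell_+-\ell_-$ and $2\la\xi,\nu\ra=\ell_--\ell_+$. Hence
\begin{align*}
\sinh\beta\,\la\xi,\mu\ra-\beta\,\la\xi,\nu\ra
&=\sinh^2\!\beta\,\la\xi,b\ra+(\sinh\beta\cosh\beta-\beta)\la\xi,\nu\ra\\
&=-\tfrac14\,\ell_+E(2\beta)-\tfrac14\,\ell_-E(-2\beta).
\end{align*}
We insert this into (\ref{step2}) and the result into (\ref{step1}).
\end{proof}

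In a static spacetime we take $\xi=\partial_t$ and put $e_0=\xi/V$. At each point of $\Omega$ we may write $n=\cosh a\;e_0+\sinh a\;e$, with $a\ge0$ and a unit vector $e$ tangent to $N$. Then
\begin{equation}\label{Y}
Y=-V\sinh a\,(\sinh a\;e_0+\cosh a\;e).
\end{equation}

\begin{lemma}\label{static}
In a static spacetime we have $\xi^\top=-V^2\nabla t$ on $M$ and
$$-\Ric(n,Y)=V\sinh^2\!a\,\cosh a\;\Ric(e_0+e,e_0+e)\quad\text{on }\Omega .$$
If $\mu(t)=0$ along $B$, then
$$K(\mu,Y)=V\sinh^2\!a\,\cosh a\,\Bigl(\la\nabla^N_e\mu,e\ra-\mu(V)/V\Bigr)\quad\text{on }B .$$
Here, if $a>0$, the vector $e$ is tangent to the projection of $B$ to $N$, and $\mu$ is the unit normal of this projection.
\end{lemma}
\begin{proof}
The first claim follows from $\xi=-V^2Dt$, and the second from (\ref{Y}) and $\Ric(e_0,e)=0$.

If $\mu(t)=0$, then $\mu$ is the unit normal of the cylinder swept out by $B$ under the flow of $\xi$. Thus $n$ is tangent to this cylinder, and $Y$ is tangent to $B$. Differentiating $\la n,\mu\ra=0$ gives $K(\mu,Y)=-\la n,D_Y\mu\ra$. Now use (\ref{Y}) together with $D_{e_0}\mu=(\mu(V)/V)e_0$ and $D_e\mu=\nabla^N_e\mu$.
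\end{proof}

\section{Maximal hypersurfaces in static spacetimes}
Let $\Omega$ be an admissible filling. Since $\partial_t$ is timelike, the projection of $\Omega$ to $N$ is a local diffeomorphism. We pull back $g_N$ and $V$ and may thus assume that $N=\Omega$. The filling is then the graph $t=\varphi$ of a function with $V|d\varphi|<1$. A spacelike graph $t=u$ is maximal if and only if
\begin{equation}\label{max}
\dv_N\Bigl(\frac{V^2\,\nabla^Nu}{\sqrt{1-V^2|du|^2}}\Bigr)=0 .
\end{equation}
For domains in $\R^{m+1}$ and $V=1$ the Dirichlet problem for (\ref{max}) was solved by Bartnik and Simon \cite{BS}. We need immersed fillings and a Neumann condition on $B$, so we include a proof. Apart from the treatment of $B$, the gradient estimate is that of Bartnik \cite{B}.

\begin{proposition}\label{exist}
Equation (\ref{max}) has a solution $u\in C^\infty(\Omega)$ with $V|du|<1$ on $\Omega$, $u=\varphi$ on $M$ and $\mu(u)=0$ on $B$.
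\end{proposition}
\begin{proof}
We use the continuity method with the boundary values $\sigma\varphi$ on $M$, where $\sigma\in[0,1]$. For $\sigma=0$ the solution is $u=0$. The linearization of (\ref{max}) is elliptic and has no term of order zero. As $\Omega$ is connected and $M\neq\emptyset$, it is invertible under the given boundary conditions. So the set of $\sigma$ for which a solution exists is open.

By the maximum principle $|u|\le\max|\varphi|$. To prove closedness it suffices to bound $V|du|$ away from $1$. Indeed, (\ref{max}) is then uniformly elliptic, and the H\"older estimates for the gradient (\cite[Chapter 13]{GT} in the interior and at $M$, \cite[Chapter 10]{LU} at $B$) together with Schauder theory bound all derivatives.

The function $s:=t-\sigma\varphi$ on $\R\times\Omega$ has timelike gradient. Write $Ds=-T/\alpha$, where $T$ is a future unit vector and $\alpha>0$. On the graph of $u$ we consider
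$$v:=-\la n,T\ra\ge1 .$$
The tangential part $T^\top=T-vn$ satisfies $|T^\top|^2=v^2-1=\alpha^2|\nabla s|^2$. In what follows $C$ denotes constants that depend only on $\Omega$, $g_N$, $V$ and $\varphi$. With respect to the Riemannian metric $\la\cdot,\cdot\ra+2\la T,\cdot\ra^2$, the curvature of $\bar M$ and the first two derivatives of $T$ and $s$ are bounded by $C$. In the same metric, $n$ and all unit tangent vectors of the graph have length at most $\sqrt2\,v$.

For an orthonormal tangent frame $(e_i)$ we compute, using $\tr K=0$ and (\ref{codazzi}),
\begin{align}
dv(X)&=-K(X,T^\top)-\la n,D_XT\ra,\label{dv}\\
\Delta v&=v|K|^2-\Ric(n,T^\top)-2\sum_{i,j}K_{ij}\la D_{e_i}T,e_j\ra-\sum_i\la n,D^2_{e_i,e_i}T\ra .\nonumber
\end{align}
Let $\|K\|$ be the operator norm of $K$. It follows that
$$|\nabla\log v|\le\|K\|+Cv,\qquad\Delta v\ge v|K|^2-Cv^2|K|-Cv^3,\qquad|\Delta s|\le Cv^2 .$$
Since $K$ is traceless, $|K|^2\ge(1+\frac1m)\|K\|^2$. Young's inequality then gives
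\begin{equation}\label{logv}
\Delta\log v\ \ge\ \frac1{2m}|\nabla\log v|^2-Cv^2 .
\end{equation}
We consider the two functions $w_\pm:=\log v\pm\lambda s$, where $\lambda$ is a large constant.

At an interior maximum of $w_+$ or $w_-$ we have $|\nabla\log v|=\lambda|\nabla s|$. Then (\ref{logv}) implies $\lambda^2(v^2-1)\le C(1+\lambda)v^2$. For large $\lambda$ this forces $v\le2$ at that point.

Near $B$ we have $T=e_0$. Hence, on $B$, $T^\top=Y/V$, $D_\mu T=0$ and $\mu(s)=0$. By (\ref{dv}), lemma \ref{static} and (\ref{B}), the inward derivative $\mu(w_\pm)=-K(\mu,Y)/(Vv)$ is positive unless $v=1$. So $v=1$ at a maximum on $B$.

The remaining case is that both $w_+$ and $w_-$ attain their maxima on $M$. There $s=0$, so both maxima are attained at a point where $v|_M$ is largest. At this point $\mu(w_\pm)\le0$, and therefore
$$\lambda\,|\mu(s)|\le|\mu(\log v)| .$$
Along $M$ the vectors $\nabla s$ and $T^\top$ are multiples of $\mu$. The mean curvature vector of the graph of $\sigma\varphi|_M$ is bounded, so (\ref{Kmm}) gives $|K(\mu,\mu)|\le Cv$. By (\ref{dv}) we obtain $|\mu(\log v)|\le Cv$. Thus $\lambda\sqrt{v^2-1}\le Cv$, and again $v\le2$ for large $\lambda$.

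In all cases one of $w_\pm$ attains its maximum at a point where $v\le2$. As $s$ is bounded on the graph, $v$ is bounded independently of $\sigma$. Hence so is $-\la n,e_0\ra=(1-V^2|du|^2)^{-1/2}$.
\end{proof}

\section{Bounding submanifolds}
We now combine the last two sections.

\begin{proof}[Proof of theorem \ref{Bthm}]
Let $u$ be the solution from proposition \ref{exist}. The graphs of $(1-\sigma)\varphi+\sigma u$, $0\le\sigma\le1$, are spacelike and all contain $M$ in their boundary. Their conormals along $M$ depend continuously on $\sigma$ and are never orthogonal to $H$. So $\la H,\mu\ra>0$ also holds for the graph of $u$.

We apply proposition \ref{identity} to this graph with $\xi=\partial_t$. The left hand side of (\ref{main}) equals $\int_MV^2\tau(\nabla t)$. By lemma \ref{static}, the assumption on $\Ric$ and (\ref{B}), every term on the right is non-negative. This proves the inequality.

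In the case of equality all these terms vanish. Hence $K=0$, and $a=0$ on $B$. If $B\neq\emptyset$, then the connected totally geodesic graph of $u$ is tangent at some point to a slice $\{t=\text{const}\}$. The slice is totally geodesic as well, so $u$ is constant.

Conversely, suppose that $M$ lies in a totally geodesic spacelike hypersurface. Its future unit normal is parallel and orthogonal to $H$. It therefore equals $b$, and $\tau=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
Let $G:\Omega\to\R^{m+1,1}$ be a spacelike immersion that extends $F$. We first show that it is an admissible filling with $B=\emptyset$.

Translate the origin so far in a spatial direction that the position vector $G$ is spacelike on all of $\Omega$. Then $G$ is nowhere normal to $\Omega$, so $f:=\frac12\la G,G\ra$ has no critical point and attains its maximum on $M$. At such a point $G$ is normal to $M$, and
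$$\la G,\mu\ra=\mu(f)\le0,\qquad m+\la G,H\ra=\Delta_Mf\le0 .$$
Thus $H$ and $\mu$ both lie in the component of spacelike normal vectors opposite to $G$. Consequently $\la H,\mu\ra>0$ at this point, and then everywhere, because $M$ is connected.

As in the previous proof, $M$ now bounds a connected maximal hypersurface with $\la H,\mu\ra>0$. For every constant future causal vector $\xi\ne0$, proposition \ref{identity} gives
$$-\la\mathbf T,\xi\ra=-\int_M\tau(\xi^\top)\ \ge\ \int_\Omega\ell\,|K|^2,\qquad\ell>0 .$$
If $K\equiv0$, then $M$ lies in a spacelike hyperplane. Otherwise $\la\mathbf T,\xi\ra<0$ for all such $\xi$, which means that $\mathbf T$ is future timelike. A time-flat $M$ has $\mathbf T=0$, so for it the first alternative holds. The converse was noted in the introduction.
\end{proof}

The next lemma shows that the bounding condition holds in the situation that is usual in relativity.

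\begin{lemma}\label{acausal}
Let $M^m\subset\R^{m+1,1}$ be closed, connected, embedded and spacelike. If any two distinct points of $M$ are spacelike separated, then $M$ bounds.
\end{lemma}
\begin{proof}
The projection to $\R^{m+1}$ embeds $M$ as the boundary of a compact connected domain $\Omega$. By compactness, the function $t$ on $\partial\Omega$ has euclidean Lipschitz constant $c<1$. Let $\varphi_1$ be a $c$-Lipschitz extension to $\R^{m+1}$. Let $\varphi_2$ be the composition of $t$ with the nearest point projection to $\partial\Omega$, and let $d$ be the distance to $\partial\Omega$. In a thin collar we have $|d\varphi_2|\le c'$ for some $c'\in(c,1)$, and $|\varphi_1-\varphi_2|\le d$.

Choose a cut-off function $0\le\chi(d)\le1$, supported in the collar and equal to $1$ near $\partial\Omega$, with $d\,|\chi'(d)|<(1-c')/2$. Let $\tilde\varphi_1$ be a mollification of $\varphi_1$ with $|\tilde\varphi_1-\varphi_1|\le d$ on the support of $\chi'$. Then the graph of $\chi\varphi_2+(1-\chi)\tilde\varphi_1$ is smooth and spacelike, and its boundary is $M$.
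\end{proof}

Now let $M$ be a closed connected spacelike surface with spacelike mean curvature vector in an arbitrary four-dimensional spacetime. Let $F_0:M\to\R^{3,1}$ be an isometric embedding with time function $t$, spacelike mean curvature vector $H_0$ and torsion $\tau_0$. The connection form $\alpha_H$ of \cite{WY} is $-\tau$. The optimal embedding equation, in the form given in \cite{CWY}, therefore reads
\begin{equation}\label{opt}
\dv\Bigl(\rho\,dt-d\arsinh\frac{\rho\,\Delta t}{|H|\,|H_0|}+\tau_0-\tau\Bigr)=0,
\end{equation}
where
$$\rho=\frac{\sqrt{W|H_0|^2+(\Delta t)^2}-\sqrt{W|H|^2+(\Delta t)^2}}{W},\qquad W=1+|\nabla t|^2 .$$

\begin{corollary}\label{wy}
Let $M$ be time-flat. If $F_0$ solves (\ref{opt}), bounds, and satisfies $|H_0|\ge|H|$, then $F_0(M)$ lies in a spacelike hyperplane. If $|H_0|>|H|$ everywhere, then $t$ is constant.
\end{corollary}
\begin{proof}
We multiply (\ref{opt}) by $t$ and integrate. Since $\dv\tau=0$, this gives
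$$\int_M\rho\,|\nabla t|^2+\int_M\Delta t\,\arsinh\frac{\rho\,\Delta t}{|H|\,|H_0|}+\int_M\tau_0(\nabla t)=0 .$$
The first two integrals are non-negative because $\rho\ge0$. The third is the time component of the total torsion of $F_0$. Both claims follow from theorem \ref{A}.
\end{proof}

\section{The non-bounding case}
Without a filling, (\ref{reilly}) can fail. We show that the linearization of (\ref{tf}) degenerates on a round sphere whose meridian has been given a small loop, and we obtain theorem \ref{C} by bifurcation.

Let $X$ be an immersed surface in $\R^3$ with unit normal $\nu_0$, second fundamental form $A_0$ and mean curvature $h>0$. For a function $\varphi$ that is small in $C^2$, the immersion $F=X+\varphi\,\partial_t$ is spacelike and has spacelike mean curvature vector. We put $\mathcal T(\varphi):=-\dv\tau$. Reflection in time shows that $\mathcal T(-\varphi)=-\mathcal T(\varphi)$. To first order in $\varphi$,
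$$\nu=\nu_0+\frac{\Delta\varphi}h\,\partial_t,\qquad b=\partial_t+\nabla\varphi+\frac{\Delta\varphi}h\,\nu_0,\qquad-\tau=d\Bigl(\frac{\Delta\varphi}h\Bigr)+A_0(\nabla\varphi,\cdot).$$
So $\mathcal T$ is a nonlinear operator of fourth order whose linearization at $0$ is the self-adjoint elliptic operator
$$L\varphi=\Delta\Bigl(\frac{\Delta\varphi}h\Bigr)+\dv(A_0\nabla\varphi).$$

Fix $\delta\in(0,\pi/6]$ and a smooth function $\chi:[0,3\pi]\to[0,1]$ with $\chi(3\pi-\vartheta)=\chi(\vartheta)$, such that $\chi=1$ on $[0,\frac\pi2-\delta]$ and $\chi=0$ on $[\frac\pi2,\frac{3\pi}2]$. For $0\le\varepsilon\le\frac14$ let
$$R=\varepsilon+(1-\varepsilon)\chi,\qquad r(\vartheta)=\int_0^\vartheta R(x)\cos x\,dx,\qquad z(\vartheta)=\int_0^\vartheta R(x)\sin x\,dx .$$
Then $r\le1$, and $r\ge\cos\delta-2\varepsilon>\frac14$ on $[\frac\pi2-\delta,\frac{3\pi}2]$. For $\varepsilon>0$ the map
$$X_\varepsilon(\vartheta,\omega)=(r\cos\omega,\,r\sin\omega,\,z)$$
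is a smooth immersion of $S^2$. It is symmetric about the plane of its equator $\vartheta=\frac{3\pi}2$, and it parametrizes a cap of a unit sphere for $\vartheta\le\frac\pi2-\delta$. Its principal curvatures are $1/R$ and $(\sin\vartheta)/r$, so that
\begin{equation}\label{bounds}
0<h\le2/\varepsilon,\qquad\|A_0\|\le1/\varepsilon .
\end{equation}
We write $\mathcal T_\varepsilon$ and $L_\varepsilon$ for the operators that belong to $X_\varepsilon$.

Let $\varphi=f(\vartheta)\cos j\omega$ with $j\ge2$. Define $\psi$ by $\Delta\varphi/h=\psi\cos j\omega$, and put $p=rf'/R$ and $q=(r\psi'+p)/R$. Then $L_\varepsilon\varphi=0$ is equivalent to the system
\begin{equation}\label{ode}
\begin{aligned}
f'&=\frac{Rp}r,&\qquad p'&=(r+R\sin\vartheta)\,\psi+\frac{Rj^2f}r,\\
\psi'&=\frac{Rq-p}r,&q'&=\frac{Rj^2}r\Bigl(\psi+\frac{f\sin\vartheta}r\Bigr).
\end{aligned}
\end{equation}
This system also makes sense for $\varepsilon=0$.

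On the cap we have $L_\varepsilon=\frac12\Delta(\Delta+2)$. The solutions that are regular at the pole therefore form a space of dimension two. With $y=\tan^j(\vartheta/2)$, a basis is given there by
\begin{align*}
f_1&=(j+\cos\vartheta)\,y,&p_1&=(j^2+j\cos\vartheta-\sin^2\vartheta)\,y,&q_1&=0,\\
f_2&=y,&p_2&=jy,&q_2&=jy .
\end{align*}
We continue both solutions by (\ref{ode}) and define
$$d_j(\varepsilon,\vartheta):=p_1q_2-p_2q_1,\qquad D_j(\varepsilon):=d_j(\varepsilon,\tfrac{3\pi}2).$$
On the cap $d_j>0$. The functions $D_j$ are real analytic on $[0,\frac14]$, because the coefficients of (\ref{ode}) are analytic in $\varepsilon$ and do not depend on $\varepsilon$ on the cap.

\begin{lemma}\label{high}
Let $\varepsilon>0$. If $j^2>2/\varepsilon^2$, then $D_j(\varepsilon)>0$. Moreover, $L_\varepsilon$ is injective on those functions on $S^2$ whose Fourier series in $\omega$ contain only such frequencies $j$.
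\end{lemma}
\begin{proof}
Suppose that $d_j(\varepsilon,\vartheta_1)=0$ for some $\vartheta_1\in(0,\frac{3\pi}2]$. Then there is a regular solution $\varphi\ne0$ with $p=q=0$ at $\vartheta_1$. We integrate over $\{\vartheta\le\vartheta_1\}$, where no boundary terms occur. Since $r\le1$, the $L^2$-norms satisfy $j\|\varphi\|\le\|\nabla\varphi\|$. Together with $\|\nabla\varphi\|^2\le\|\varphi\|\,\|\Delta\varphi\|$ this gives $j\|\nabla\varphi\|\le\|\Delta\varphi\|$. By (\ref{bounds}),
$$0=\int\varphi\,L_\varepsilon\varphi=\int\frac{(\Delta\varphi)^2}h-A_0(\nabla\varphi,\nabla\varphi)\ \ge\ \Bigl(\frac\varepsilon2-\frac1{\varepsilon j^2}\Bigr)\|\Delta\varphi\|^2 .$$
Hence $\varphi=0$, a contradiction. So $d_j(\varepsilon,\cdot)$ keeps the sign that it has on the cap. The same estimate on $S^2$ proves the second claim.
\end{proof}

\begin{lemma}\label{sign}
If $\delta$ is small, then there exist $k\ge6$ and $\varepsilon_1\in(0,\frac14)$ such that
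$$D_j(\tfrac14)>0\ \text{ for }j\ge k,\qquad D_k(\varepsilon_1)<0,\qquad D_j(\varepsilon_1)>0\ \text{ for }j>k .$$
\end{lemma}
\begin{proof}
Lemma \ref{high} gives $D_j(\frac14)>0$ for all $j\ge6$.

For $\varepsilon=0$, the system (\ref{ode}) on $[\frac\pi2,\frac{3\pi}2]$ has constant $r$ and reads
$$f'=q'=0,\qquad p'=r\psi,\qquad\psi'=-p/r .$$
Across this interval $p$ changes its sign and $q$ is unchanged. Thus $D_6(0)=-d_6(0,\frac\pi2)$. On $[\frac\pi2-\delta,\frac\pi2]$ the coefficients of (\ref{ode}) are bounded independently of $\delta$. So $d_6(0,\frac\pi2)$ tends to the value $6\cdot35$ of the hemisphere as $\delta\to0$. For small $\delta$ we therefore find $\varepsilon_*\in(0,\frac14)$ with $D_6(\varepsilon_*)<0$.

By lemma \ref{high}, only finitely many $D_j$ fail to be positive on $[\varepsilon_*,\frac14]$. Let $k\ge6$ be the largest index for which $D_k$ takes a negative value there. By analyticity, the functions $D_j$ with $j>k$ have only finitely many zeros in this interval altogether. We choose $\varepsilon_1$ different from these zeros and with $D_k(\varepsilon_1)<0$.
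\end{proof}

\begin{proof}[Proof of theorem \ref{C}]
We work on the closed disc $S=\{\vartheta\le\frac{3\pi}2\}$ and let $\varepsilon$ vary in $[\varepsilon_1,\frac14]$. Consider functions with the symmetries
\begin{equation}\label{sym}
\varphi(\vartheta,-\omega)=\varphi(\vartheta,\omega)=-\varphi(\vartheta,\omega+\pi/k).
\end{equation}
They have the form $\sum_jf_j(\vartheta)\cos j\omega$, where $j$ runs through the odd multiples of $k$. The operator $\mathcal T_\varepsilon$ is odd and commutes with the symmetries of $X_\varepsilon$, so it preserves (\ref{sym}).

Let $J$ be the finite set of odd multiples $j$ of $k$ with $j^2\le2/\varepsilon_1^2$. It contains $k$ by lemma \ref{high}. Let $\mathcal Y$ be the space of functions in $C^{0,1/2}(S)$ that satisfy (\ref{sym}). Let $\mathcal X$ be the space of functions in $C^{4,1/2}(S)$ that satisfy (\ref{sym}) and have
$$f_j'(\tfrac{3\pi}2)=f_j'''(\tfrac{3\pi}2)=0\quad\text{for all }j\notin J .$$
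We define two linear maps $\mathcal X\to\R^{2|J|}$, both independent of $\varepsilon$. The map $I$ lists the values of $p$ and $q$ at $\vartheta=\frac\pi4$ for the functions $f_j$, $j\in J$. The map $\Gamma$ lists the values of $f_j'$ and $f_j'''$ at $\vartheta=\frac{3\pi}2$ for $j\in J$.

We claim that $(L_\varepsilon,I):\mathcal X\to\mathcal Y\times\R^{2|J|}$ is an isomorphism. It respects the splitting into the single frequencies $j\in J$ and the remainder. Functions in the remainder extend evenly to $S^2$ with the same regularity. On them $L_\varepsilon$ is invertible by lemma \ref{high}, the Fredholm alternative and Schauder theory. For $j\in J$, the inhomogeneous equation can be solved on the cap, because $\Delta(\Delta+2)$ is invertible in frequency $j$ on the round sphere. The solution extends to $S$ as a solution of a linear ordinary differential equation. It is unique up to the two regular solutions of (\ref{ode}), and these are determined by $I$, since $d_j(\varepsilon,\frac\pi4)\ne0$. This proves the claim.

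By the implicit function theorem there is a radius, independent of $\varepsilon$, such that for all $c\in\R^{2|J|}$ of smaller norm the problem
$$\mathcal T_\varepsilon(\varphi)=0,\qquad I\varphi=c$$
has a unique small solution $\varphi(\varepsilon,c)\in\mathcal X$. It is of class $C^1$ in $(\varepsilon,c)$, and $\varphi(\varepsilon,0)=0$. Put $\Phi_\varepsilon(c):=\Gamma\varphi(\varepsilon,c)$.

The surface $X_\varepsilon$ is symmetric about its equator. At $\vartheta=\frac{3\pi}2$ the pair $(p,q)$ is therefore obtained from $(f',f''')$ by a triangular matrix with positive diagonal. Consequently $\det d\Phi_\varepsilon(0)$ has the sign of $\prod_{j\in J}D_j(\varepsilon)$. By lemma \ref{sign}, this sign is positive for $\varepsilon=\frac14$ and negative for $\varepsilon=\varepsilon_1$. So on every small ball about $0$ the Brouwer degrees of $\Phi_{1/4}$ and $\Phi_{\varepsilon_1}$ differ. Hence $\Phi_\varepsilon(c)=0$ for some $\varepsilon$ and some $c$ on the boundary of that ball.

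The corresponding function $\varphi\ne0$ satisfies $\partial_\vartheta\varphi=\partial_\vartheta^3\varphi=0$ on $\partial S$. Its even extension is a solution of $\mathcal T_\varepsilon(\varphi)=0$ on $S^2$ of class $C^{4,1/2}$. The equation is elliptic for small $\varphi$, so $\varphi$ is smooth, and $F=X_\varepsilon+\varphi\,\partial_t$ is time-flat.

Finally, $\varphi$ contains only frequencies $j\ge6$, whereas the components of $X_\varepsilon$ contain only the frequencies $0$ and $1$. An affine relation between the components of $F$ therefore cannot involve $\varphi$. It is then trivial, because $X_\varepsilon$ contains a spherical cap. Thus $F(S^2)$ lies in no hyperplane.
\end{proof}

\end{document}
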